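\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[dvipsnames]{xcolor}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=MidnightBlue,citecolor=BrickRed]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\crefname{assumption}{Assumption}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fhat}{\widehat{f}}
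\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Temperature Thresholds for\\ Aggregation with Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{hogsgaard2026a} recently proved that aggregation with exponential weights (AEW) over $M$ functions has expected excess risk $O(\log(M)/n)$ from $n$ i.i.d.\ observations, if the loss is bounded, Lipschitz and strongly convex and the temperature $T$ is a large enough constant. We show that for bounded convex losses, the property that decides whether such a temperature exists is exp-concavity. If $\alpha$ is the largest exp-concavity constant of the loss, then AEW has the rate $\log(M)/n$ for every $T\geq 3/\alpha$, and only the rate $\sqrt{\log(M)/n}$ for every $T<2/\alpha$. Neither the constant $3$ nor the constant $2$ can be improved, and boundedness cannot be dropped. For $L$-Lipschitz, $\mu$-strongly convex losses, we obtain the excess risk $T\log(M)/(n+1)$ under the sharp condition $T\geq 2L^2/\mu$. We also find the exact critical temperature of the power, logistic and exponential losses. For squared loss on $[0,b]$ it equals $4b^2$, which closes the gap in the phase transition conjectured by Lecu\'e and Mendelson.
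\end{abstract}

\section{Introduction and Main Results}

Let $\cX$ and $\cY$ be measurable spaces, and let $\cA$ be a convex set of predictions in a Euclidean space. Throughout, the loss $\ell:\cA\times\cY\to[0,\infty)$ is measurable and convex in its first argument. We observe $n$ independent draws $Z_i=(X_i,Y_i)$ from a distribution $P$ on $\cX\times\cY$, and we are given a dictionary $\cF=\{f_1,\ldots,f_M\}$ of measurable functions $\cX\to\cA$. In \emph{model selection aggregation}, one seeks a predictor whose risk
\[
    \cR_P(f):=\EE_{(X,Y)\sim P}\left[\ell(f(X),Y)\right]
\]
is nearly as small as that of the best $f_k$. For squared loss with bounded labels and predictions, the minimax excess risk has order $\min\{1,\log(M)/n\}$ \citep{tsybakov2003}. Our main assumption is the following.

\begin{assumption}\label{asm:loss}
For some $B,\alpha>0$:
\begin{enumerate}
    \item $\ell$ is bounded by $B$.
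    \item $\ell$ is $\alpha$-exp-concave: the map $u\mapsto\exp(-\alpha\ell(u,y))$ is concave on $\cA$ for each $y\in\cY$.
\end{enumerate}
\end{assumption}

An $\alpha$-exp-concave loss is also $\alpha'$-exp-concave for $0<\alpha'<\alpha$. Every $L$-Lipschitz, $\mu$-strongly convex loss is exp-concave with $\alpha=\mu/L^2$. The class is larger, however. It contains $|u-y|^4$ on an interval and the multiclass logarithmic loss, neither of which is strongly convex.

The estimator we study is \emph{aggregation with exponential weights} (AEW) at temperature $T>0$,
\begin{equation}\label{eqn:AEW}
    \fhat_T=\sum_{k=1}^M\thetahat_kf_k,\qquad
    \thetahat_k\propto\exp\Big(-\frac1T\sum_{i=1}^n\ell(f_k(X_i),Y_i)\Big),\qquad \sum_{k=1}^M\thetahat_k=1.
\end{equation}
We measure it by its worst-case expected excess risk
\[
    \cE_T(n,M):=\sup\Big\{\EE\,\cR_P(\fhat_T)-\min_{f\in\cF}\cR_P(f)\Big\},
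\]
where the supremum runs over all $\cX$, $P$ and dictionaries of at most $M$ functions with finite risks. We say that AEW has the \emph{fast rate} at temperature $T$ if $\cE_T(n,M)\leq C\log(M)/n$ for some $C=C(\ell,T)$ and all $n,M$.

The average of \eqref{eqn:AEW} over all sample sizes from $0$ to $n$ is the progressive mixture rule. It has excess risk at most $T\log(M)/(n+1)$ for every $\alpha$-exp-concave loss and every $T\geq1/\alpha$ \citep{catoni2004,juditsky2008,audibert2009}. In fixed design regression with Gaussian noise of variance $\sigma^2$, averaging is unnecessary once $T\geq4\sigma^2$ \citep{leung2006,dalalyan2008}. For AEW itself in random design, \citet{lecue2013} showed that the fast rate fails for squared loss when $T$ is below a small constant, and they asked about larger temperatures. \citet{hogsgaard2026a} answered this question by proving
\begin{equation}\label{eqn:oracle}
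    \EE\,\cR_P(\fhat_T)\leq\min_{1\leq k\leq M}\cR_P(f_k)+\frac{T\log M}{n+1}
\end{equation}
in two cases: for $B$-bounded, $L$-Lipschitz, $\mu$-strongly convex losses on an interval when $T\geq(2L^2/\mu)e^{B/T}$, and for squared loss on $[0,b]$ when $T\geq4b^2$. To our knowledge, this is still the strongest result of its kind. Later work concerns rates under a fixed distribution \citep{hogsgaard2026b} and proper leave-one-out rules \citep{gao2026}. For squared loss, a range of temperatures below $4b^2$ has remained undecided. Moreover, the assumptions on the loss are stronger than those the progressive mixture rule needs. This leaves the following question.

\begin{quote}
\textbf{Question:} \emph{For which losses does AEW have the fast rate at some constant temperature, and how low can that temperature be?}
\end{quote}

Our first result shows that \cref{asm:loss} is enough, at a temperature that does not depend on $B$.

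\begin{theorem}[Fast rate for bounded exp-concave losses]\label{thm:main}
Suppose that \cref{asm:loss} holds and $T\geq3/\alpha$. Then for all $n,M\geq1$, every dictionary of size $M$ and every distribution $P$,
\[
    \EE\,\cR_P(\fhat_T)\leq\min_{1\leq k\leq M}\cR_P(f_k)+\frac{T\log M}{n+1}+Be^{3B/T}\,\frac{\log M}{n}.
\]
\end{theorem}

With more information on the loss, or at a higher temperature, the last term can be removed.

\begin{theorem}[Oracle inequality without remainder]\label{thm:exact}
Inequality \eqref{eqn:oracle} holds for all $n,M\geq1$, every dictionary of size $M$ and every $P$, under any one of the following conditions.
\begin{enumerate}
    \item[(i)] Each $\ell(\cdot,y)$ is $L$-Lipschitz and $\mu$-strongly convex, and $T\geq2L^2/\mu$.
    \item[(ii)] \cref{asm:loss} holds, and $T\geq2/\alpha+B/2$.
    \item[(iii)] For some $\kappa\in\RR$, we have $0<\ell+\kappa\leq T/2$ and each $\log(\ell(\cdot,y)+\kappa)$ is convex.
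\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains both cases of \citet[Theorem 1]{hogsgaard2026a}. It removes the factor $e^{B/T}$, and for squared loss on $[0,b]$ it reads $T\geq4b^2$. The gain from exp-concavity can be much larger. Consider the logarithmic loss
\begin{equation}\label{eqn:logloss}
    \ell(u,y)=-y\log u-(1-y)\log(1-u),\qquad y\in\{0,1\},
\end{equation}
on $\cA=[\gamma,1-\gamma]$, for which $\alpha=1$. The earlier condition needs $T$ of order $\gamma^{-2}$. Part (ii) needs $T\geq2+\frac12\log(1/\gamma)$, and \cref{thm:main} needs only $T\geq3$.
\end{remark}

We turn to lower bounds. The next theorem applies to every convex loss, smooth or not.

\begin{theorem}[Exp-concavity is necessary]\label{thm:lower}
Let $T>0$, and suppose that $\ell$ is not $(2/T)$-exp-concave. Then there are $c,n_0>0$, depending only on $\ell$ and $T$, such that
\[
    \cE_T(n,M)\geq c\min\Big\{1,\sqrt{\frac{\log M}{n}}\Big\}\qquad\text{for all }n\geq n_0\text{ and }M\geq2.
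\]
\end{theorem}

For bounded losses this order is exact, because Jensen's inequality, \eqref{eqn:gibbs} below and Hoeffding's maximal inequality give $\cE_T(n,M)\leq\min\{B,\,T\log(M)/n+B\sqrt{\log(M)/(2n)}\}$. \cref{thm:main,thm:lower} together answer the first half of the question: \emph{for a bounded convex loss, AEW has the fast rate at some temperature if and only if the loss is exp-concave.} For several standard losses, \cref{thm:exact,thm:lower} also answer the second half exactly.

\begin{corollary}[Critical temperatures]\label{cor:critical}
Let $b>0$ and $\rho>1$, and define $T_c$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
loss $\ell(u,y)$ & domain & $T_c$\\
\hline
$(u-y)^2$ & $u,y\in[0,b]$ & $4b^2$\\
$|u-y|^\rho$ & $u,y\in[0,b]$ & $2\rho b^\rho/(\rho-1)$\\
$\log(1+e^{-yu})$ or $e^{-yu}$ & $u\in[-b,b]$, $y\in\{-1,1\}$ & $2e^b$\\
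\hline
\end{tabular}
\end{center}
If $T\geq T_c$, then \eqref{eqn:oracle} holds. If $T<T_c$, then $\cE_T(n,M)\asymp\min\{1,\sqrt{\log(M)/n}\}$ for $M\geq2$ and $n\geq n_0$, where $n_0$ and the implied constants depend on $\ell$ and $T$.
\end{corollary}

In each row, $T_c=2/\alpha$ for the largest admissible $\alpha$. Hence the constant $2$ in \cref{thm:lower} is optimal. The first row, applied to $\frac\mu2(u-y)^2$ on $[0,L/\mu]$, shows that the condition in \cref{thm:exact}(i) is optimal for every pair $(L,\mu)$.

These examples suggest that $T\geq2/\alpha$ might always suffice. This is false: the constant $3$ in \cref{thm:main} is optimal as well. \cref{fig:overview} summarizes the results.

\begin{proposition}\label{prop:three}
For every $T_0\in(0,3)$ there is $\gamma\in(0,1/2)$ such that the $1$-exp-concave loss \eqref{eqn:logloss} on $\cA=[\gamma,1-\gamma]$ satisfies
\[
    \limsup_{n\to\infty}\sqrt n\,\cE_T(n,2)>0\qquad\text{for every }T\in(0,T_0].
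\]
\end{proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\node[left] at (-0.2,1.7) {bounded exp-concave};
\draw[BrickRed,line width=4pt] (0,1.7)--(3.6,1.7);
\draw[gray,line width=4pt] (3.6,1.7)--(6.8,1.7);
\draw[ForestGreen,line width=4pt] (6.8,1.7)--(10.2,1.7);
\node[above=3pt] at (1.8,1.7) {slow (\cref{thm:lower})};
\node[above=3pt] at (5.2,1.7) {both cases occur};
\node[above=3pt] at (8.5,1.7) {fast (\cref{thm:main})};
\draw[thick] (3.6,1.9)--(3.6,1.5) node[below] {$2/\alpha$};
\draw[thick] (6.8,1.9)--(6.8,1.5) node[below] {$3/\alpha$};
\node[left] at (-0.2,0) {squared loss on $[0,b]$};
\draw[BrickRed,line width=4pt] (0,0)--(3.6,0);
\draw[ForestGreen,line width=4pt] (3.6,0)--(10.2,0);
\node[above=3pt] at (1.8,0) {slow (\cref{thm:lower})};
\node[above=3pt] at (6.9,0) {fast \citep{hogsgaard2026a}};
\draw[thick] (3.6,0.2)--(3.6,-0.2) node[below] {$2/\alpha=4b^2$};
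\end{tikzpicture}
\caption{Worst-case rate of AEW at a fixed temperature $T$, which increases from left to right. Here $\alpha$ is the largest exp-concavity constant of the loss.}
\label{fig:overview}
\end{figure}

Finally, AEW differs from the progressive mixture rule in that it needs some bound on the loss.

\begin{proposition}\label{prop:unbounded}
For the loss \eqref{eqn:logloss} on $\cA=(0,1)$ and every $T>0$, we have $\liminf_{n\to\infty}\cE_T(n,2)\geq e^{-2T}$.
\end{proposition}

\cref{thm:main} is proved in \cref{sec:main}, and \cref{thm:exact} in \cref{sec:exact}. The lower bounds and \cref{cor:critical} are proved in \cref{sec:lower}.

\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}\label{sec:main}

The proof follows the loss at a test point as that point is added to the sample with a weight $u$ that grows from $0$ to $3$. Its main step shows that the second copy of the point lowers this loss, on average, almost as much as the first.

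We may assume $M\geq2$. Put $\beta=B/T$. For $z=(x,y)$, let $\xi(z)\in[0,\beta]^M$ have entries $\xi_j(z)=\ell(f_j(x),y)/T$. Let $Z_1,Z_2,\ldots$ be i.i.d.\ from $P$, and set
\[
    S_n=\sum_{i=1}^n\xi(Z_i),\qquad r_j=\frac{\cR_P(f_j)}{T},\qquad r_*=\min_jr_j.
\]
For $s,v\in\RR^M$, define
\[
    p_j(s)=\frac{e^{-s_j}}{\sum_ke^{-s_k}},\qquad\avg{v}_s=\sum_jp_j(s)v_j,
\]
and write $\Var_s$ and $\Cov_s$ for variance and covariance under $p(s)$. Functions of vectors act entrywise. The AEW weights are $p(S_n)$. We use two standard facts:
\begin{gather}
    \avg{s}_s\leq\min_js_j+\log M,\label{eqn:gibbs}\\
    \frac{d}{du}\avg{v}_{s+ux}=-\Cov_{s+ux}(v,x),\qquad
    \frac{d}{du}\Var_{s+ux}(x)=-\big\langle(x-\avg{x}_{s+ux})^3\big\rangle_{s+ux}.\label{eqn:derivatives}
\end{gather}
The first holds because $s_j-\min_ks_k\leq-\log p_j(s)$ and the entropy of $p(s)$ is at most $\log M$. The second follows by differentiation.

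With $\xi=\xi(Z_{n+1})$, define
\[
    A_n(u)=\EE\avg{\xi}_{S_n+u\xi},\qquad G_n=A_n(0)-A_n(1),\qquad H_n=A_n(1)-A_n(2).
\]
By \eqref{eqn:derivatives}, $A_n$ is non-increasing, so $G_n,H_n\geq0$. At $u=1$ the test point is an ordinary member of the sample. Exchangeability and \eqref{eqn:gibbs} therefore give, as in \citet{hogsgaard2026a},
\begin{equation}\label{eqn:in-sample}
    A_n(1)=\frac{\EE\avg{S_{n+1}}_{S_{n+1}}}{n+1}\leq\frac{\EE\min_jS_{n+1,j}+\log M}{n+1}\leq r_*+\frac{\log M}{n+1}.
\end{equation}
The theorem follows from the next two statements.

\begin{lemma}[Risk in terms of the two gaps]\label{lem:path}
Under the assumptions of \cref{thm:main},
\[
    \frac1T\EE\,\cR_P(\fhat_T)\leq A_n(1)+\frac13\Big(\frac{\beta+1}{\beta+2}\,G_n-H_n\Big).
\]
\end{lemma}

\begin{proposition}[Comparison of the two gaps]\label{prop:gaps}
If $0\leq\ell\leq B$ and $M\geq2$, then for all $n\geq1$ and $\eps\in(0,1)$,
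\[
    H_n\geq(1-\eps)^2G_n+(1-\eps)\big(A_n(1)-A_{n+1}(1)\big)-\frac{3\beta e^{2\beta}\log M}{4\eps n}.
\]
\end{proposition}

To deduce \cref{thm:main}, take $\eps=1/(2\beta+4)$, so that $(1-\eps)^2\geq1-2\eps=(\beta+1)/(\beta+2)$. Substituting \cref{prop:gaps} into \cref{lem:path} leaves $G_n$ with a non-positive coefficient. Hence
\[
    \frac1T\EE\,\cR_P(\fhat_T)\leq\frac{2+\eps}{3}A_n(1)+\frac{1-\eps}{3}A_{n+1}(1)+\beta\Big(1+\frac\beta2\Big)e^{2\beta}\,\frac{\log M}{n}.
\]
By \eqref{eqn:in-sample}, both $A_n(1)$ and $A_{n+1}(1)$ are at most $r_*+\log(M)/(n+1)$. Using $1+\beta/2\leq e^\beta$ and multiplying by $T$ proves the theorem.

\subsection{Proof of \texorpdfstring{\cref{prop:gaps}}{Proposition 3}}

We compare $H_n$ with $G_{n+1}$, and then $G_{n+1}$ with $G_n$. The following lemmas are proved in \cref{sec:replica,sec:slow}.

\begin{lemma}[Doubling a sample point versus adding a fresh one]\label{lem:replica}
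For $\eps\in(0,1)$,
\[
    H_n\geq(1-\eps)G_{n+1}-\frac{C_1}{\eps},\qquad\text{where}\qquad C_1=\frac{\beta(e^{2\beta}-1)\log M}{4n}.
\]
\end{lemma}

\begin{lemma}[The effect of one more observation]\label{lem:slow}
For $\eps\in(0,1)$,
\[
    A_n(0)-A_{n+1}(0)\leq\eps G_n+\frac{C_2}{\eps},\qquad\text{where}\qquad C_2=\frac{(\beta^2+\beta)\log M+\beta^2}{2n}.
\]
\end{lemma}

\cref{lem:slow} and the identity $A_n(0)=G_n+A_n(1)$ give
\[
    G_{n+1}=A_{n+1}(0)-A_{n+1}(1)\geq(1-\eps)G_n+A_n(1)-A_{n+1}(1)-\frac{C_2}{\eps}.
\]
Inserting this into \cref{lem:replica} yields the claimed inequality with the error term $(C_1+C_2)/\eps$. Finally, $1/\log M\leq3/2$ and $\frac12+\frac52\beta\leq1+2\beta+2\beta^2\leq e^{2\beta}$, so
\[
    C_1+C_2\leq\frac{\beta\log M}{2n}\Big(\frac{e^{2\beta}}{2}+\frac12+\frac52\beta\Big)\leq\frac{3\beta e^{2\beta}\log M}{4n}.
\]
This proves \cref{prop:gaps}.

\subsection{Proof of \texorpdfstring{\cref{lem:path}}{Lemma 1}}

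Since $3/T\leq\alpha$, the function $\exp(-3\ell(\cdot,y)/T)$ is concave. By Jensen's inequality,
\[
    \frac1T\ell(\fhat_T(X_{n+1}),Y_{n+1})\leq-\frac13\log\avg{e^{-3\xi}}_{S_n}=\frac13\int_0^3\avg{\xi}_{S_n+u\xi}\,du.
\]
The equality holds because the integrand is the derivative of $-\log\avg{e^{-u\xi}}_{S_n}$. We take expectations and use that $A_n$ is non-increasing on $[1,3]$. With $V(u)=\EE\Var_{S_n+u\xi}(\xi)=-A_n'(u)$, this gives
\begin{equation}\label{eqn:path}
    \frac3T\EE\,\cR_P(\fhat_T)\leq\int_0^1A_n(u)\,du+A_n(1)+A_n(2)=3A_n(1)+G_n-H_n-\int_0^1(1-u)V(u)\,du.
\end{equation}
The entries of $\xi$ lie in $[0,\beta]$, so \eqref{eqn:derivatives} implies $|V'|\leq\beta V$. Integration by parts gives
\[
    \int_0^1(2u-1)V(u)\,du=\int_0^1u(1-u)V'(u)\,du\leq\beta\int_0^1(1-u)V(u)\,du.
\]
Adding $2\int_0^1(1-u)V(u)\,du$ to both sides shows that
\[
    G_n=\int_0^1V(u)\,du\leq(\beta+2)\int_0^1(1-u)V(u)\,du.
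\]
Together with \eqref{eqn:path}, this proves the lemma.

\subsection{Proof of \texorpdfstring{\cref{lem:replica}}{Lemma 2}}\label{sec:replica}

Let $N=n+1$. For a function $\psi$ of $z$, write $P\psi=\EE\psi(Z_1)$ and $P_N\psi=\frac1N\sum_{i=1}^N\psi(Z_i)$. We first recall a standard maximal inequality. If $\Psi$ is a finite family of functions with values in $[0,K]$, then
\begin{equation}\label{eqn:maximal}
    \EE\max_{\psi\in\Psi}\big[(1-\eps)P\psi-P_N\psi\big]\leq\frac{K\log|\Psi|}{2\eps N}.
\end{equation}
Indeed, for $\lambda=2\eps/K$ we have $Pe^{-\lambda\psi}\leq1-\lambda P\psi+\frac{\lambda^2}{2}P\psi^2\leq\exp(-\lambda(1-\eps)P\psi)$. Thus $\exp(\lambda N[(1-\eps)P\psi-P_N\psi])$ has expectation at most one. Bounding the maximum of these variables by their sum and applying Jensen's inequality gives \eqref{eqn:maximal}.

Now define $g_s(z)=\avg{\xi(z)}_s-\avg{\xi(z)}_{s+\xi(z)}$. The two gaps are the population mean and the empirical mean of the same random function:
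\begin{equation}\label{eqn:in-out}
    G_{n+1}=\EE\,g_{S_N}(Z_{N+1})=\EE\big[Pg_{S_N}\big],\qquad H_n=\EE\,g_{S_N}(Z_N)=\EE\big[P_Ng_{S_N}\big].
\end{equation}
The last equality uses exchangeability. To apply \eqref{eqn:maximal}, we expand $g_s$ as a mixture of non-negative functions that do not depend on $s$. Omitting the argument $z$, we have
\[
    g_s=\frac{\avg{\xi}_s\avg{e^{-\xi}}_s-\avg{\xi e^{-\xi}}_s}{\avg{e^{-\xi}}_s}
    =\frac12\sum_{j,k}p_j(s)p_k(s)(\xi_j-\xi_k)(e^{-\xi_k}-e^{-\xi_j})\cdot\sum_{i=0}^\infty\avg{1-e^{-\xi}}_s^{\,i}.
\]
The geometric series converges because $0\leq1-e^{-\xi_j}\leq\vartheta:=1-e^{-\beta}$. For $m\geq2$ and $\bj=(j_1,\ldots,j_m)\in\{1,\ldots,M\}^m$, put
\[
    \psi_\bj=\frac12(\xi_{j_1}-\xi_{j_2})(e^{-\xi_{j_2}}-e^{-\xi_{j_1}})\prod_{i=3}^m(1-e^{-\xi_{j_i}}),\qquad p_\bj(s)=\prod_{i=1}^mp_{j_i}(s).
\]
Then $0\leq\psi_\bj\leq\frac\beta2\vartheta^{m-1}$, and
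\[
    g_s=\sum_{m=2}^\infty\ \sum_{\bj\in\{1,\ldots,M\}^m}p_\bj(s)\,\psi_\bj,
\]
with uniform convergence. For each $m$, the weights $p_\bj(s)$ form a probability distribution on $M^m$ points. Therefore \eqref{eqn:in-out} and \eqref{eqn:maximal} give
\begin{align*}
    (1-\eps)G_{n+1}-H_n&\leq\sum_{m=2}^\infty\EE\max_{\bj\in\{1,\ldots,M\}^m}\big[(1-\eps)P\psi_\bj-P_N\psi_\bj\big]
    \leq\frac{\beta\log M}{4\eps N}\sum_{m=2}^\infty m\vartheta^{m-1}.
\end{align*}
The last sum equals $(1-\vartheta)^{-2}-1=e^{2\beta}-1$, which proves the lemma.

\subsection{Proof of \texorpdfstring{\cref{lem:slow}}{Lemma 3}}\label{sec:slow}

Let $\Delta_j=r_j-r_*\in[0,\beta]$, and write $s(u)=S_n+u\xi$ with $\xi=\xi(Z_{n+1})$. By independence, $A_n(0)=\EE\avg{r}_{s(0)}$ and $A_{n+1}(0)=\EE\avg{r}_{s(1)}$. Using \eqref{eqn:derivatives} and the inequality $\Cov(\Delta,\xi)\leq\eps\Var(\xi)+\Var(\Delta)/(4\eps)$, we obtain
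\begin{equation}\label{eqn:cov}
    A_n(0)-A_{n+1}(0)=\int_0^1\EE\Cov_{s(u)}(\Delta,\xi)\,du\leq\eps G_n+\frac1{4\eps}\int_0^1\EE\avg{\Delta^2}_{s(u)}\,du.
\end{equation}
It remains to bound the last integrand. Fix $j_*$ with $\Delta_{j_*}=0$, and let $W_j=n\Delta_j-(S_{n,j}-S_{n,j_*})$. This is a sum of $n$ independent centered variables, each confined to an interval of length $2\beta$. Hoeffding's lemma gives $\EE e^{\lambda W_j}\leq e^{n\lambda^2\beta^2/2}$. With $\lambda=\Delta_j/\beta^2$, it follows as in the proof of \eqref{eqn:maximal} that
\[
    U:=\max_j\Big(\Delta_jW_j-\frac n2\Delta_j^2\Big)\qquad\text{satisfies}\qquad\EE U\leq\beta^2\log M.
\]
By the definitions of $W_j$ and $U$, for every $j$ and every $u\in[0,1]$,
\[
    \frac n2\Delta_j^2\leq U+\Delta_j(S_{n,j}-S_{n,j_*})\leq U+\beta\big(S_{n,j}-\min_kS_{n,k}\big)\leq U+\beta\big(s_j(u)-\min_ks_k(u)+\beta\big).
\]
Averaging over $j$ with the weights $p_j(s(u))$ and applying \eqref{eqn:gibbs} yields
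\[
    \EE\avg{\Delta^2}_{s(u)}\leq\frac2n\big(\beta^2\log M+\beta\log M+\beta^2\big)=4C_2.
\]
Substituting this into \eqref{eqn:cov} proves the lemma.

\section{Proof of \texorpdfstring{\cref{thm:exact}}{Theorem 2}}\label{sec:exact}

Here we use the leave-one-out reduction of \citet{hogsgaard2026a}, which rests on their tilting inequality. What is new is a criterion for that inequality that involves only two predictions at a time. Fix $y$ and abbreviate $\ell(u)=\ell(u,y)$. For $u,v\in\cA$, let
\[
    d=d(u,v)=\ell(u)-\ell(v),\qquad D=D(u,v)=\lim_{t\downarrow0}\frac{\ell(v+t(u-v))-\ell(v)}{t}.
\]
By convexity, the limit exists in $[-\infty,d]$.

\begin{lemma}[A two-point criterion for tilting]\label{lem:tilt}
Suppose that
\begin{equation}\label{eqn:criterion}
    D\leq d\,e^{-d/T}\qquad\text{for all }u,v\in\cA.
\end{equation}
Let $u_1,\ldots,u_M\in\cA$, and let $p,q$ be probability vectors with positive entries and $q_j\propto p_je^{\ell(u_j)/T}$. Then
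\[
    \ell\Big(\sum_jq_ju_j\Big)\leq\sum_jp_j\ell(u_j).
\]
\end{lemma}

\begin{lemma}[Verification of the criterion]\label{lem:verify}
Each condition of \cref{thm:exact} implies \eqref{eqn:criterion} for every $y$.
\end{lemma}

We keep the notation of \cref{sec:main}, and note that \eqref{eqn:in-sample} does not require a bounded loss. Apply \cref{lem:tilt} with $y=Y_{n+1}$, $u_j=f_j(X_{n+1})$, $q=p(S_n)$ and $p=p(S_{n+1})$. Taking expectations gives $\EE\,\cR_P(\fhat_T)\leq TA_n(1)$, and \eqref{eqn:in-sample} turns this into \eqref{eqn:oracle}. It remains to prove the two lemmas.

\subsection{Proof of \texorpdfstring{\cref{lem:tilt}}{Lemma 4}}

Let $v=\sum_jq_ju_j$ and $d_j=d(u_j,v)$. For $t\in(0,1]$, Jensen's inequality gives $\sum_jq_j\ell(v+t(u_j-v))\geq\ell(v)$. Letting $t\downarrow0$ shows that $\sum_jq_jD(u_j,v)\geq0$. Since $p_j=cq_je^{-d_j/T}$ for some $c>0$, condition \eqref{eqn:criterion} yields
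\[
    \sum_jp_j\ell(u_j)-\ell(v)=c\sum_jq_jd_je^{-d_j/T}\geq c\sum_jq_jD(u_j,v)\geq0.
\]

\subsection{Proof of \texorpdfstring{\cref{lem:verify}}{Lemma 5}}

The case $d=0$ follows from $D\leq d$. For $d>0$, it suffices to show $D\leq d-d^2/T$, since $1-d/T\leq e^{-d/T}$.

\emph{Condition (i).} Let $\delta=\|u-v\|$. Strong convexity gives $D\leq d-\mu\delta^2/2$, and Lipschitz continuity gives $|d|\leq L\delta$ and $|D|\leq L\delta$. If $d>0$, then $D\leq d-\mu d^2/(2L^2)\leq d-d^2/T$. If $d<0$, then $D<0$ and $|D|\geq|d|+\mu\delta^2/2$, so
\[
    \log\frac{|D|}{|d|}\geq1-\frac{|d|}{|D|}\geq\frac{\mu\delta^2}{2|D|}\geq\frac{\mu|D|}{2L^2}\geq\frac{|d|}{T}.
\]
This is \eqref{eqn:criterion}.

\emph{Condition (ii).} For $0<\alpha'\leq\alpha$, concavity of $e^{-\alpha'\ell}$ gives $D\leq(1-e^{-\alpha'd})/\alpha'$. If $d<0$, we take $\alpha'=2/T$ and obtain $D\leq Te^{-d/T}\sinh(d/T)\leq de^{-d/T}$. If $0<d\leq B$, we take $\alpha'=\alpha$ and use that $1-e^{-x}\leq2x/(2+x)\leq\log(1+x)$ for $x\geq0$. This gives
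\[
    D\leq\frac{d}{1+\alpha d/2}\qquad\text{and}\qquad\log\Big(1+\frac{\alpha d}{2}\Big)\geq\frac{d}{2/\alpha+d/2}\geq\frac dT,
\]
and together these imply \eqref{eqn:criterion}.

\emph{Condition (iii).} Let $\omega=\ell(v)+\kappa$ and $x=2d/T\in(-1,1)$. Convexity of $\log(\ell+\kappa)$ gives $D\leq\omega\log(1+d/\omega)$. For fixed $d$, the right-hand side is non-decreasing in $\omega>\max\{0,-d\}$. If $d>0$, then $\omega\leq T/2-d$, and so
\[
    D\leq-\frac T2(1-x)\log(1-x)\leq\frac T2\Big(x-\frac{x^2}{2}\Big)=d-\frac{d^2}{T}.
\]
If $d<0$, then $\omega\leq T/2$, and a termwise comparison of power series gives
\[
    D\leq\frac T2\log(1-|x|)=-\frac T2\sum_{m\geq1}\frac{|x|^m}{m}\leq-\frac T2\sum_{m\geq1}\frac{|x|^m}{2^{m-1}(m-1)!}=de^{-d/T}.
\]

\section{Proofs of the Lower Bounds}\label{sec:lower}

Like the examples of \citet{audibert2007} and \citet{lecue2013}, ours start from two functions whose risks differ by order $n^{-1/2}$. To locate the thresholds, we compute the leading term of the excess risk exactly.

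Let $\cX=\{+,-\}$, and let $Y$ equal a fixed label $y$. Consider $f_1,f_2$ such that $\ell(f_2(x),y)-\ell(f_1(x),y)$ equals $a>0$ at $x=+$ and $-b<0$ at $x=-$. (This $b$ is unrelated to the one in \cref{cor:critical}.) Put $h=a+b$, and let $\PP(X=+)=(b+\Delta)/h$ for some $\Delta\in(0,a)$. Then $\cR_P(f_2)-\cR_P(f_1)=\Delta$.

After $m$ observations, the total loss of $f_2$ minus that of $f_1$ is a random variable $Q_m\in-mb+h\ZZ$. AEW gives $f_2$ the weight $w(Q_m)$, where $w(s)=1/(1+e^{s/T})$. Writing $w=w(s)$, define the Jensen gaps
\[
    J_x(s)=(1-w)\ell(f_1(x),y)+w\ell(f_2(x),y)-\ell\big((1-w)f_1(x)+wf_2(x),y\big)\geq0.
\]
The expected excess risk of AEW is then
\begin{equation}\label{eqn:two-point}
    e(m,\Delta)=\Delta\,\EE w(Q_m)-\EE\Big[\frac{b+\Delta}{h}J_+(Q_m)+\frac{a-\Delta}{h}J_-(Q_m)\Big].
\end{equation}
Let $\varphi$ and $\Phi$ denote the standard normal density and distribution function.

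\begin{lemma}[Leading term for two functions]\label{lem:local}
Let $\Lambda$ be a coset of $h\ZZ$ in $\RR$ with
\[
    \Gamma:=\sum_{s\in\Lambda}\big(bJ_+(s)+aJ_-(s)\big)<ab.
\]
Put $\sigma=\sqrt{ab}$ and fix $t>0$. If $m\to\infty$ through integers with $-mb\in\Lambda$, and $\sqrt m\,\Delta\to\sigma t$, then
\[
    \sqrt m\,e(m,\Delta)\to\sigma\varphi(t)\Big(\frac{t\,\Phi(-t)}{\varphi(t)}-\frac{\Gamma}{ab}\Big).
\]
The limit is positive for all sufficiently large $t$.
\end{lemma}

\begin{proof}
The summands of $Q_m$ are bounded, have mean $\Delta$, and have variance tending to $\sigma^2$. Hence $Q_m/(\sigma\sqrt m)$ converges in law to a normal variable with mean $t$ and variance one, and $\EE w(Q_m)\to\Phi(-t)$.

Moreover, $(Q_m+mb)/h$ is binomial, with success probability tending to $b/h\in(0,1)$. By the de Moivre--Laplace local limit theorem, $\sqrt m\,\PP(Q_m=s)$ is bounded uniformly in $m$ and $s$, and it converges to $h\varphi(t)/\sigma$ for each $s\in\Lambda$. By dominated convergence, $\sqrt m$ times the last expectation in \eqref{eqn:two-point} tends to $\Gamma\varphi(t)/\sigma$. This gives the limit. It is positive for large $t$ because $t\,\Phi(-t)/\varphi(t)\to1$ as $t\to\infty$.
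\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:lower}}{Theorem 3}}

\emph{Step 1: a point of low curvature.} By assumption, there are a label $y$ and $v_0,v_1\in\cA$ such that, for $g(s)=\ell((1-s)v_0+sv_1,y)$, the function $e^{-2g/T}$ is not concave on $[0,1]$. The convex function $g$ can only jump upwards at the endpoints, so $e^{-2g/T}$ is not concave on $(0,1)$ either.

On $(0,1)$, $g$ is locally Lipschitz and its right derivative $g'$ is non-decreasing. Thus $g'$ has a derivative $g''\geq0$ almost everywhere, and $dg'\geq g''\,ds$ as measures. If $g''\geq2(g')^2/T$ held almost everywhere, then
\[
    d\big(g'e^{-2g/T}\big)=e^{-2g/T}\Big(dg'-\frac2T(g')^2\,ds\Big)\geq0,
\]
and $e^{-2g/T}$ would be concave. So there is $s_0\in(0,1)$ at which $g'$ is differentiable and $0\leq g''(s_0)<2g'(s_0)^2/T$.

Let $\eps\to0$ with the sign of $g'(s_0)$, and put $\delta=g(s_0+\eps)-g(s_0)\sim g'(s_0)\eps>0$. For $w\in[0,1]$,
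\[
    g(s_0+\eps w)=g(s_0)+g'(s_0)\eps w+\tfrac12g''(s_0)\eps^2w^2+\zeta(w),
\]
where $\zeta$ has Lipschitz constant $\operatorname{Lip}(\zeta)=o(\eps^2)$. Since $|(1-w)\zeta(0)+w\zeta(1)-\zeta(w)|\leq2\operatorname{Lip}(\zeta)w(1-w)$, we get
\begin{equation}\label{eqn:curvature}
    (1-w)g(s_0)+wg(s_0+\eps)-g(s_0+\eps w)\leq Kw(1-w),\qquad K=\big(\tfrac12g''(s_0)+o(1)\big)\eps^2,
\end{equation}
with $K\geq0$ independent of $w$. Consequently $K(T+\delta/2)/\delta^2\to Tg''(s_0)/(2g'(s_0)^2)<1$. Fix $\eps$ such that $K(T+\delta/2)<\delta^2$, and let $u_0,u_1\in\cA$ be the points of the segment that correspond to $s_0$ and $s_0+\eps$.

\emph{Step 2: two functions.} Set $f_1(+)=f_2(-)=u_0$ and $f_1(-)=f_2(+)=u_1$. Then $a=b=\delta$ and $h=2\delta$, and \eqref{eqn:curvature} gives $J_\pm\leq Kw(1-w)$. The function $s\mapsto w(s)(1-w(s))=-Tw'(s)$ is unimodal, with integral $T$ and maximum $1/4$. Hence, on any coset $\Lambda$ of $h\ZZ$,
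\[
    \Gamma\leq Kh\sum_{s\in\Lambda}w(s)(1-w(s))\leq K\Big(T+\frac h4\Big)<\delta^2=ab.
\]
Only two cosets occur, according to the parity of $m$. Fix $t$ such that the limit in \cref{lem:local} is positive for both. Then there are $c_0>0$ and $\nu_0\geq1$ such that
\begin{equation}\label{eqn:window}
    e\big(m,\delta t/\sqrt\nu\big)\geq c_0/\sqrt\nu\qquad\text{whenever }\nu\geq\nu_0\text{ and }|m-\nu|\leq\nu^{7/8}.
\end{equation}
Otherwise, a sequence of counterexamples of fixed parity would contradict the lemma. Also, \eqref{eqn:two-point} shows that $e(m,\Delta)\geq-K/4$ for all $m\geq0$.

\emph{Step 3: many functions.} We use a hypercube of such problems. For $k\geq1$, let $\cX=\{1,\ldots,k\}\times\{+,-\}$. The first coordinate is uniform. The second is independent of it and distributed as above, with $\Delta=\delta t/\sqrt\nu$ and $\nu=n/k\geq\nu_0$. The dictionary consists of the $2^k$ functions $f_\omega(i,x)=f_{\omega_i}(x)$ for $\omega\in\{1,2\}^k$, and the best one has $\omega=(1,\ldots,1)$.

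The exponential weights factorize over $i$. On block $i$, AEW therefore coincides with the two-function AEW computed from the observations in that block. Its expected excess risk is $\EE\,e(N,\Delta)$, where $N$ is binomial with parameters $n$ and $1/k$. Chebyshev's inequality gives $\PP(|N-\nu|>\nu^{7/8})\leq\nu^{-3/4}$. By \eqref{eqn:window}, after enlarging $\nu_0$ if necessary,
\[
    \EE\,e(N,\Delta)\geq(1-\nu^{-3/4})\frac{c_0}{\sqrt\nu}-\frac K4\nu^{-3/4}\geq\frac{c_0}{2}\sqrt{\frac kn}.
\]
For $n\geq n_0:=\nu_0$ and $M\geq2$, the choice $k=\min\{\lfloor\log_2M\rfloor,\lfloor n/\nu_0\rfloor\}$ proves the theorem.

\subsection{Proof of \texorpdfstring{\cref{cor:critical}}{Corollary 1}}

Each of the losses is continuously differentiable in $u$, and twice continuously differentiable except possibly at $u=y$. Away from that point, $(\ell')^2/\ell''=\chi(\ell)$, where $\chi(x)=\rho x/(\rho-1)$ for the power loss, $\chi(x)=e^x-1$ for the logistic loss, and $\chi(x)=x$ for the exponential loss. With $B=\max\ell$, the table lists $T_c=2\chi(B)$.

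In each case $\chi(x)-x$ is non-decreasing. So $\kappa=\chi(B)-B$ satisfies $(\ell')^2\leq(\ell+\kappa)\ell''$ and $0<\ell+\kappa\leq T_c/2$. The first inequality says that $\log(\ell+\kappa)$ is convex, and \cref{thm:exact}(iii) applies for $T\geq T_c$. If $T<T_c$, then $\ell''<2(\ell')^2/T$ near a point where $\ell=B$. Thus $\ell$ is not $(2/T)$-exp-concave, and \cref{thm:lower} and the upper bound stated after it give the claim.

\subsection{Proof of \texorpdfstring{\cref{prop:three}}{Proposition 1}}

We may assume $T_0\geq2$. For $T<2$, the function $u\mapsto u^{2/T}$ is not concave, so \cref{thm:lower} applies for every $\gamma$. Now let $T\in[2,T_0]$. We will choose the lattice that carries $Q_n$ so that it misses the peak of the Jensen gap.

Since $T_0<3$, there are an integer $k\geq2$ and a number $b\geq1$, both depending only on $T_0$, such that
\begin{equation}\label{eqn:choice}
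    2-\frac3{T_0}\Big(1-\frac1k\Big)+\frac6b<1.
\end{equation}
Put $a=kb$, $\gamma=e^{-a}/2$ and $y=1$, and take
\begin{equation}\label{eqn:log-dictionary}
    f_1(+)=f_2(-)=\tfrac12,\qquad f_2(+)=\tfrac12e^{-a},\qquad f_1(-)=\tfrac12e^{-b}.
\end{equation}
The Jensen gaps are $J_+=wa+\log(1-w+we^{-a})$ and $J_-=-wb+\log(1-w+we^b)$. Let $\psi(s)=\log(1+e^{-s/T})$. Then $\log(1-w(s)+w(s)e^{-x})=\psi(s+Tx)-\psi(s)$ for all $x\in\RR$, and so
\[
    bJ_+(s)+aJ_-(s)=b\psi(s+Ta)+a\psi(s-Tb)-h\psi(s).
\]
With $s^-=\max\{-s,0\}$, we have $s^-/T\leq\psi(s)\leq s^-/T+e^{-|s|/T}$. It follows that
\[
    bJ_+(s)+aJ_-(s)\leq\tau(s)+be^{-|s+Ta|/T}+ae^{-|s-Tb|/T},
\]
where
\[
    \tau(s)=\frac{b(s+Ta)^-+a(s-Tb)^--hs^-}{T}=
    \begin{cases}
        b(a+s/T),&-Ta\leq s\leq0,\\
        a(b-s/T),&0\leq s\leq Tb,\\
        0,&\text{otherwise.}
    \end{cases}
\]
Since $h\geq3\geq T$, the sum of $e^{-|s|/T}$ over any coset of $h\ZZ$ is at most $2/(1-e^{-1})\leq4$.

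Take $\Lambda=3b+h\ZZ$, which contains $-nb$ whenever $n\equiv-3\pmod{k+1}$. The points of $\Lambda$ between $-3a$ and $3b$ are $-3a$, $b-2a$, $2b-a$ and $3b$. Because $2\leq T<3$, the two middle points lie in $[-Ta,0]$, and $\tau$ vanishes on the rest of $\Lambda$. Therefore
\[
    \frac{\Gamma}{ab}\leq\frac{\tau(b-2a)+\tau(2b-a)+4h}{ab}=2-\frac3T\Big(1-\frac1k\Big)+\frac{4(k+1)}{kb}<1,
\]
by \eqref{eqn:choice}. \cref{lem:local} now gives $\liminf\sqrt n\,\cE_T(n,2)>0$ along $n\equiv-3\pmod{k+1}$.

\subsection{Proof of \texorpdfstring{\cref{prop:unbounded}}{Proposition 2}}

Fix $n>2T$. Use the dictionary \eqref{eqn:log-dictionary} with $y=1$ and $b=1$, let $\PP(X=+)=\pi:=2T/n$, and let $a\to\infty$. For large $a$, the better function is $f_1$. An aggregate with weight $w$ on $f_2$ then has excess risk
\[
    -\pi\log(1-w+we^{-a})-(1-\pi)\log(1-w+we).
\]
If the sample contains the point $+$, then $Q_n\geq a-n$. In that case $w\to0$, and the excess risk tends to $0$. Otherwise $1-w=1/(1+e^{n/T})$, and the limit of the excess risk is at least $\pi n/T-1=1$. There are finitely many possible samples, so $\cE_T(n,2)\geq(1-2T/n)^n$. This tends to $e^{-2T}$.

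\section{Discussion}

For bounded convex losses, AEW can reach the fast rate precisely when the loss is exp-concave, which is the classical assumption for the progressive mixture rule. Dropping the averaging over sample sizes does have a price. The temperature must grow from $1/\alpha$ to at least $2/\alpha$, and for some losses to nearly $3/\alpha$. For the logarithmic loss, \cref{thm:main} bounds the risk at a fixed sample size of the posterior predictive whose likelihood is raised to the power $1/3$, without assuming a well-specified model. By \cref{prop:three}, no larger power works for all $\gamma$. The general problem of obtaining such individual risk bounds from cumulative ones was raised by \citet{grunwald2011}.

The two constants have different sources. The constant $2$ comes from a local balance between the Jensen gap and the cost of favoring the worse function. The constant $3$ comes from the lattice effect in \cref{prop:three}. That example also shows that the tilting inequality can fail above $2/\alpha$, and the proof of \cref{thm:main} replaces it by a comparison that holds only in expectation. Some ingredients of that proof are familiar. The quantity $G_n$ is the generalization gap of the Gibbs algorithm, studied for instance by \citet{aminian2021}. Expanding in independent draws from a Gibbs measure, as in \cref{lem:replica}, is a common device in spin glass theory \citep{talagrand2011}. We have not seen the comparison of $G_n$ with $H_n$ before.

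Two questions remain open. First, we have no exact criterion for the fast rate of an arbitrary loss when $2/\alpha\leq T<\min\{3/\alpha,\,2/\alpha+B/2\}$. Second, \cref{prop:unbounded} shows that the bound in \cref{thm:main} must depend on $B$, but we do not know whether the factor $e^{3B/T}$ can be replaced by a universal constant.

\end{document}
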